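\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wall-crossing for the non-compact quantum dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The Kontsevich--Soibelman wall-crossing formula is an identity of formal $q$-series. Its counterpart for Faddeev's unitary quantum dilogarithm is known when the number of factors is finite. We treat infinitely many factors, for every value of the parameter $b>0$.

For all acyclic quivers we prove the formula as an identity of convergent series of symbols, in spite of the small denominators. For all affine quivers we prove it as an exact identity of unitary operators.

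For all wild quivers we prove that the two infinite products over the preprojective and preinjective roots converge to isometries, and we find their ranges. The remaining factors are matched with an operator to all orders of an asymptotic expansion. Strong convergence of their product is not proved.
\end{abstract}

\section{Introduction}

\subsection{The quantum dilogarithm and the pentagon relation}

Let $b>0$. Put $c:=\frac i2(b+b^{-1})$ and $b_0:=\min(b,b^{-1})$. Faddeev's quantum dilogarithm \cite{F} is
\begin{equation}\label{Phi}
\Phi(z):=\exp\int_{\R+i0}\frac{e^{-2izs}}{4\sinh(bs)\sinh(s/b)}\,\frac{ds}{s},\qquad |\Im z|<|c|.
\end{equation}
It extends to a meromorphic function with poles at $c+ib\Z_{\ge0}+ib^{-1}\Z_{\ge0}$ and zeros at the opposite points. It satisfies the relations \cite{FKV}
\begin{equation}\label{prop}
\begin{gathered}
\Phi(z-ib^{\pm1}/2)=(1+e^{2\pi b^{\pm1}z})\,\Phi(z+ib^{\pm1}/2),\qquad \overline{\Phi(z)}\,\Phi(\bar z)=1,\\
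\Phi(z)\Phi(-z)=\kappa\, e^{i\pi z^2},\qquad \kappa:=e^{i\pi(b^2+b^{-2})/12}.
\end{gathered}
\end{equation}
So $\Phi$ of a self-adjoint operator is unitary. If $[x_1,x_2]=\frac1{2\pi i}$, one has the pentagon relation
\begin{equation}\label{pent}
\Phi(x_1)\Phi(x_2)=\Phi(x_2)\Phi(x_1+x_2)\Phi(x_1).
\end{equation}

Set $q:=e^{i\pi b^2}$ and $q^\vee:=e^{i\pi/b^2}$. Summing the residues in (\ref{Phi}) we get, formally,
\begin{equation}\label{fact}
\Phi(z)=\mathbb E_q(e^{2\pi bz})\,\mathbb E_{q^\vee}(e^{2\pi z/b}),\qquad
\mathbb E_q(X):=\exp\sum_{k>0}\frac{(-X)^k}{k(q^k-q^{-k})}.
\end{equation}
The two factors are undefined for rational $b^2$, and diverge for some irrational $b^2$.

\subsection{The wall-crossing formula}

Let $Q$ be a connected acyclic quiver with vertices $1,\dots,r$ and $a_{ij}$ arrows $j\to i$ for $i<j$. Put $a_{ji}:=a_{ij}$ and $a_{ii}:=0$. Equip $\Z^r$ with the skew form such that $\langle e_i,e_j\rangle=a_{ij}$ for $i<j$, and write $|\gamma|:=\sum\gamma_i$.

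A \emph{central charge} is a homomorphism $Z:\Z^r\to\C$ with $\Im Z(e_i)>0$. We always assume that it is generic: $Z(\alpha)$ and $Z(\beta)$ are $\R$-proportional only if $\alpha$ and $\beta$ are.

If there is a $Z$-stable representation of dimension vector $\gamma$, let $\mathcal M_\gamma$ be the moduli space of the semistable ones, and let $d_\gamma$ be its dimension. Set
$$
\Omega_j(\gamma):=\dim IH^{d_\gamma+j}(\mathcal M_\gamma).
$$
Otherwise set $\Omega_j(\gamma):=0$. One has $\Omega_j=\Omega_{-j}$, and $\Omega_j(\gamma)=0$ unless $j\equiv d_\gamma \bmod 2$. In the quantum torus $X_\alpha X_\beta=q^{-\langle\alpha,\beta\rangle}X_{\alpha+\beta}$ there is an identity of formal series \cite{Re}, \cite{KS1}, \cite{MR}:
\begin{equation}\label{KS}
\mathbb E_q(X_{e_1})\cdots\mathbb E_q(X_{e_r})=\prod_\gamma\prod_j\mathbb E_q\bigl((-q)^jX_\gamma\bigr)^{(-1)^j\Omega_j(\gamma)}.
\end{equation}
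In all products over $\gamma$, the argument of $Z(\gamma)$ decreases from left to right. The left side of (\ref{KS}) is the special case of the right side in which $\arg Z(e_1)>\dots>\arg Z(e_r)$.

\subsection{The non-compact wall-crossing formula}

Fix any strongly continuous unitary representation of the Weyl form of the relations
$$
[x_\alpha,x_\beta]=\frac{\langle\alpha,\beta\rangle}{2\pi i},\qquad\alpha,\beta\in\R^r,
$$
where $x_\alpha$ is linear in $\alpha$. Let $\mathcal D$ be the dense space of vectors $\psi$ for which $\alpha\mapsto e^{ix_\alpha}\psi$ extends to an entire function on $\C^r$.

\begin{definition}
The wall-crossing factors and their truncated products are
$$
F_\gamma(x):=\prod_j\Phi(x+jc)^{(-1)^j\Omega_j(\gamma)},\qquad
P_N:=\prod_{|\gamma|\le N}F_\gamma(x_\gamma).
$$
We also set $T:=\Phi(x_{e_1})\cdots\Phi(x_{e_r})$.
\end{definition}

The shift by $jc$ multiplies the two exponentials in (\ref{fact}) by $(-q)^j$ and $(-q^\vee)^j$. By (\ref{prop}), $|F_\gamma|=1$ on the real line. So $P_N$ is unitary.

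When only finitely many $\gamma$ occur, one has $P_N=T$ for large $N$ \cite{FG}, \cite{KN}. The problem is to find out whether, and in what sense,
\begin{equation}\label{goal}
T=\lim_{N\to\infty}P_N
\end{equation}
holds in general. It does not follow by substitution from (\ref{KS}). The series have small denominators, the exponents $\Omega_j(\gamma)$ can grow exponentially, and the operators $\Phi(x_\gamma)$ do not even tend to $1$ as $\gamma\to\infty$.

Our first result holds for every $Q$. Put
$$
K_\gamma(\lambda):=-\frac{\sum_j(-1)^j\Omega_j(\gamma)\,e^{2\pi jc\lambda}}{4\lambda\sin(\pi b\lambda)\sin(\pi\lambda/b)}.
$$
Its positive poles lie in $b\Z_{>0}\cup b^{-1}\Z_{>0}$. Split this set into \emph{groups}: two points at distance less than $b_0/4$ form a group, and every other point forms a group by itself.

\begin{definition}
Let $y\in\C^r$ and $y_\gamma:=\sum\gamma_iy_i$. The symbol of the ordered product is the series
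\begin{equation}\label{symb}
\mathcal P_Z(y):=\sum_{n\ge0}\frac1{n!}\sum_{\substack{\gamma_1,\dots,\gamma_n\\G_1,\dots,G_n}}
\oint_{G_1}\!\!\cdots\oint_{G_n}\ \prod_{i\succ j}e^{-i\pi\lambda_i\lambda_j\langle\gamma_i,\gamma_j\rangle}
\prod_{k=1}^nK_{\gamma_k}(\lambda_k)\,e^{2\pi\lambda_ky_{\gamma_k}}d\lambda_k .
\end{equation}
Here $\lambda_k$ runs counterclockwise around the group $G_k$, and $i\succ j$ means $\arg Z(\gamma_i)>\arg Z(\gamma_j)$.
\end{definition}

This is what one gets by expanding each $\log F_\gamma$ in residues and multiplying the exponentials by the Weyl rule. Given an operator built from the $x_\gamma$, we write $T(t)$, $P_N(t)$, and so on, for the result of replacing each $x_\gamma$ by $x_\gamma-t|\gamma|$.

\begin{theorem}\label{A}
Let $Q$ be acyclic and $b>0$.

i) There is a constant $L=L(Q,b)$ such that the series (\ref{symb}) converges absolutely and locally uniformly for $\Re y_i<-L$. Its sum does not depend on $Z$.

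ii) For $\psi\in\mathcal D$ and $\Lambda<(N+1)b_0$ one has $\|(T(t)-P_N(t))\psi\|=O(e^{-2\pi\Lambda t})$ as $t\to+\infty$.
\end{theorem}

For affine quivers, (\ref{goal}) holds exactly.

\begin{theorem}\label{B}
Let $Q$ be of type $\widetilde A$, $\widetilde D$ or $\widetilde E$. Then for every $Z$ and every $b>0$ the operators $P_N$ converge strongly to $T$.
\end{theorem}

\emph{Example.} For the Kronecker quiver, let $[x_1,x_2]=\frac{2}{2\pi i}$ and $x_\delta=x_1+x_2$. Then
\begin{equation}\label{Kr}
\Phi(x_1)\Phi(x_2)=\Phi(x_2)\Phi(x_2+x_\delta)\cdots\frac1{\Phi(x_\delta+c)\Phi(x_\delta-c)}\cdots\Phi(x_1+x_\delta)\Phi(x_1).
\end{equation}

\subsection{Products over real roots for wild quivers}

Let $Q$ be wild, that is, neither Dynkin nor affine. Let $s_k$ be the simple reflections, with the indices of $s_k$ and $e_k$ read modulo $r$. The preprojective and preinjective roots are
$$
\alpha_n:=s_1s_2\cdots s_{n-1}e_n,\qquad\beta_n:=s_rs_{r-1}\cdots s_{r-n+2}\,e_{r-n+1},\qquad n\ge1.
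$$
They grow exponentially. The vectors $\alpha_n/|\alpha_n|$ and $\beta_n/|\beta_n|$ converge exponentially fast to eigenvectors $v_+$ and $v_-$ of the Coxeter transformation with positive eigenvalues \cite{PT}, \cite{Ri}. Put
\begin{equation}\label{AB}
A_n:=\Phi(x_{\alpha_n})\cdots\Phi(x_{\alpha_1}),\qquad B_n:=\Phi(x_{\beta_1})\cdots\Phi(x_{\beta_n}).
\end{equation}

\begin{theorem}\label{C}
Let $Q$ be wild and $b>0$. Then $A_n$ and $B_n^{-1}$ converge strongly to isometries $A$ and $\widetilde B$. Their ranges are the spectral subspaces $\{x_{v_+}<0\}$ and $\{x_{v_-}<0\}$. In particular, they are not unitary.
\end{theorem}

So $M:=\widetilde BTA^*$ maps $\{x_{v_+}<0\}$ isometrically onto $\{x_{v_-}<0\}$. Since $MA=\widetilde BT$, we have $B_nMA_m\to T$ strongly as $m,n\to\infty$. In rank two, $M$ accounts for the dense cone of imaginary roots:

\begin{corollary}\label{D}
Let $r=2$, $a_{12}\ge3$ and $\arg Z(e_1)<\arg Z(e_2)$. Let $P_N^{\rm im}$ be the part of $P_N$ given by the imaginary roots. Then for every $\Lambda$, all sufficiently large $N$ and all $\psi\in\mathcal D$,
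$$
\|(M(t)-P_N^{\rm im}(t))\psi\|=O(e^{-\Lambda t}),\qquad t\to+\infty.
$$
\end{corollary}

\subsection{Connections with earlier work}

\begin{enumerate}
\item \emph{Finite products.} The identities attached to finite sequences of mutations are due to Fock and Goncharov \cite{FG} and to Kashaev and Nakanishi \cite{KN}. Non-compact wall-crossing identities appear in physics in \cite{CCV} and \cite{AP}. We know of no earlier proof of one with infinitely many factors.

\item \emph{The Kronecker quiver.} The $q$-series version of (\ref{Kr}) is in \cite{DGS}. We deduce (\ref{Kr}) from Kashaev's diagonalization of the Dehn twist \cite{K}, which is the main input for Theorem \ref{B}.

\item \emph{Small denominators.} In \cite{G}, multiple integrals with a kernel $1/\sinh\cdot\sinh$ in each variable collect $2^n$ series in $q$ and $q^\vee$ into one function which is regular in the parameter. We use this device in (\ref{symb}). The Weyl factors force us to let the contours depend on the term.

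\item \emph{Estimates.} The proof of Lemma \ref{exp} is a Newton iteration, in the spirit of the analytic factorizations of \cite{KS2}. The linear forms in Section \ref{wild} bend like the broken lines of \cite{GHKK}. The range of $A$ is found by Cook's method from scattering theory.
\end{enumerate}

\section{Convergence of the symbol}

In this section $C$ denotes constants depending only on $Q$ and $b$. They are locally uniform in $b$.

\subsection{An exponential bound}

\begin{lemma}\label{exp}
One has $\omega(\gamma):=\sum_j\Omega_j(\gamma)\le C^{|\gamma|}$.
\end{lemma}

\begin{proof}
Consider the group of formal substitutions
$$
g:\quad X_i\longmapsto X_ie^{f_i(X)},\qquad Y_i\longmapsto Y_ie^{f_{r+i}(X)},\qquad 1\le i\le r,
$$
where the $f_i$ are power series in commuting variables $X_1,\dots,X_r$ without constant terms. Adjoin to the quantum torus elements $Y_i$ with $X_\gamma Y_i=q^{2\gamma_i}Y_iX_\gamma$. Let (\ref{KS}) act by conjugation and let $q\to1$. The left side becomes a convergent substitution $g$. The factor attached to $\gamma$ fixes $X^\gamma$, and multiplies $Y_i$ by $(1\pm X^\gamma)^{\pm\gamma_i\omega(\gamma)}$.

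Let $\theta$ be a real linear form on $\Z^r$. There is a unique factorization $g=g_+g_-$ in which the series of $g_+$ are supported in $\{\theta>0\}$ and those of $g_-$ in $\{\theta\le0\}$. We claim that $g_\pm$ are bounded on a polydisc independent of $\theta$.

Put $\|g\|_\rho:=\max_i\sum_\gamma|f_{i,\gamma}|\rho^{|\gamma|}$. If $\|h\|_\rho\le d/2$, then
$$
\|f(Xe^h)-f(X)\|_{\rho e^{-d}}\le\sum_\gamma|f_\gamma|\rho^{|\gamma|}e^{-d|\gamma|}\bigl(e^{|\gamma|\|h\|_\rho}-1\bigr)\le\frac Cd\|f\|_\rho\|h\|_\rho .
$$
Split $f=f_++f_-$ according to the supports. This does not increase norms. Compose $g$ on the left with the substitution given by $-f_+$, and on the right with the one given by $-f_-$. If $\|g\|_\rho$ is small compared with $d$, the result has norm at most $C\|g\|_\rho^2/d$ at the radius $\rho e^{-3d}$. Start with $\rho$ so small that $\|g\|_\rho$ is small, and iterate with $d=2^{-n}/10$. The iteration converges quadratically. It gives $g_\pm^{-1}$ with small norms at the radius $\rho/2$. Their inverses have small norms at the radius $\rho/4$ by the contraction principle. This proves the claim.

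The same argument applies to the splitting $\{\theta\ge0\}$, $\{\theta<0\}$. Take $\theta=\Im(Z/Z(\gamma))$ with $\gamma$ primitive. The factor attached to the ray of $\gamma$ is the ratio of the two resulting elements $g_+$. So it is bounded on a fixed polydisc. The coefficient of $X^{n\gamma}$ in its series $f_{r+i}$ is $n\gamma_i\sum_{k|n}\pm\omega(n\gamma/k)/k^2$. Therefore
$$
\omega(n\gamma)\le C^{n|\gamma|}+\sum_{k|n,\ k>1}\omega(n\gamma/k)/k^2.
$$
Since $\sum_{k>1}k^{-2}<2/3$, the lemma follows by induction on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\paragraph{Convergence.} Consider one term of (\ref{symb}) with $n\ge1$. Put
$$
D:=\sum_k|\gamma_k|\min G_k,\qquad\rho:=\frac{b_0^2}{10D}\le\frac{b_0}{10}.
$$
Take for the $k$-th contour the boundary of the $\rho$-neighbourhood of $G_k$. It has length at most $4\pi\rho$, and stays at distance at least $\rho$ from every pole. So the denominator of $K_{\gamma_k}$ has modulus at least $\rho^2/C$ on it.

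The numerator involves only $|j|\le d_{\gamma_k}\le C|\gamma_k|^2$. Since $c$ is imaginary and $|\Im\lambda_k|\le\rho$, Lemma \ref{exp} bounds the numerator by $e^{C|\gamma_k|}$. Hence
$$
\oint|K_{\gamma_k}(\lambda_k)\,d\lambda_k|\le D\,e^{C|\gamma_k|}.
$$
The product of the Weyl factors has modulus at most
$$
\exp\Bigl(C\sum_{i,j}|\Im\lambda_i|\,\Re\lambda_j\,|\gamma_i||\gamma_j|\Bigr)\le e^{C\rho D^2}\le e^{CD}.
$$
If $\Re y_i<-L$, the remaining exponentials are at most $e^{-2\pi LD+C\|y\|}$. Finally, $D^n/n!\le e^D$. So the term, including the factor $1/n!$, is at most
\begin{equation}\label{term}
e^{C\|y\|}\,e^{-(2\pi L-C)D}.
\end{equation}
The sum of these bounds is
$$
e^{C\|y\|}\sum_{n\ge0}\Bigl(\sum_{\gamma,G}e^{-(2\pi L-C)|\gamma|\min G}\Bigr)^n,
$$
which is finite for large $L$.

\paragraph{Independence of $Z$.} Suppose first that $b^2$ is Diophantine. Then the poles are simple, and the residues of $K_\gamma$ at $bk$ and $k/b$ are bounded by $\omega(\gamma)$ times a polynomial in $k$. The Weyl factors have modulus one at real points. So for $\Re y_i\ll0$ the series of individual residues converges absolutely and can be rearranged.

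The Weyl product of exponentials is
$$
e^{2\pi y_\alpha}\star e^{2\pi y_\beta}=e^{-i\pi\langle\alpha,\beta\rangle}e^{2\pi y_{\alpha+\beta}}.
$$
Under it, the $e^{2\pi by_\gamma}$ and the $e^{2\pi y_\gamma/b}$ generate two mutually commuting quantum tori, with parameters $q$ and $q^\vee$. By (\ref{fact}), the series $\mathcal P_Z$ is the product of the right sides of (\ref{KS}) in these two tori. So it does not depend on $Z$.

For general $b$ it is enough to show that $\mathcal P_Z(y)$ is continuous in $b$. Keep the terms with $\sum|\gamma_k|\le N$ and all $G_k\subset(0,\Lambda)$, where $\Lambda$ lies strictly between two groups. Their sum is a finite sum of integrals over fixed contours, so it is continuous in $b$. The other terms have a small sum for large $N$ and $\Lambda$, locally uniformly in $b$, by (\ref{term}). This proves i).

\paragraph{The operator expansion.} Shift the contour in (\ref{Phi}) upwards and substitute $s=i\pi\lambda$. We get the asymptotic expansion of $\log\Phi(z)$ as $\Re z\to-\infty$ in the strip $|\Im z|<|c|$. The difference relation (\ref{prop}) extends it to every horizontal strip. Thus
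$$
\log F_\gamma(x)\sim\sum_G\oint_GK_\gamma(\lambda)e^{2\pi\lambda x}d\lambda,\qquad x\to-\infty.
$$
We may increase $\Lambda$ so that it is positive and not in $b\Z_{\ge0}+b^{-1}\Z_{\ge0}$. Exponentiating, we get
$$
F_\gamma(x)=\Sigma_\gamma(x)+O(e^{2\pi\Lambda x}),
$$
where $\Sigma_\gamma-1$ is a finite combination of functions $x^me^{2\pi\lambda x}$ with $0<\lambda<\Lambda$. The estimate holds on the whole real line, since $|F_\gamma|=1$.

It follows that for $\chi\in\mathcal D$ the vector $F_\gamma(x_\gamma-t|\gamma|)\chi$ equals $\Sigma_\gamma(x_\gamma-t|\gamma|)\chi+O(e^{-2\pi\Lambda t})$. The main term is a finite combination of fixed vectors of $\mathcal D$, with coefficients bounded for $t\ge0$. Since all factors are unitary, we may multiply these expansions.

So $P_N(t)\psi$ is obtained, up to $O(e^{-2\pi\Lambda t})$, by Weyl quantization of the residues in (\ref{symb}) with $\sum\lambda_k|\gamma_k|<\Lambda$. Indeed, these residues involve only $|\gamma_k|\le N$. By (\ref{term}), they form the initial part of the asymptotic expansion of $\mathcal P_Z(y_1-t,\dots,y_r-t)$. By i) this part does not depend on $Z$. Taking $Z$ for which $P_N=T$, we get ii). \qed

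\section{Affine quivers}

\subsection{The Kronecker quiver}

By the Stone--von Neumann theorem it suffices to prove (\ref{Kr}) in $L^2(\R)$, with
$$
[p,x]=\frac1{2\pi i},\qquad x_1=x,\qquad x_\delta=-2p,\qquad x_2=x_\delta-x.
$$
Let $J$ be the parity operator. Set
$$
E:=e^{i\pi p^2},\qquad U:=E\,\Phi(x)E,\qquad V:=\frac{1}{\Phi(x_\delta+c)\Phi(x_\delta-c)}.
$$
Put $S(z):=e^{-i\pi z^2/2}\Phi(z)$, so that $S(z)S(-z)=\kappa$. In the momentum representation, define
$$
f_s(p):=\frac1{S(p+s-c)\,S(p-s-c)},\qquad\psi_g(p):=\int_0^\infty f_s(p+i0)\,g(s)\,ds.
$$
We use the following result of Kashaev \cite{K}; see also \cite{TF} for the completeness.

\begin{theorem}[Kashaev]\label{Kash}
The vectors $\psi_g$ with $g\in C_c^\infty(0,\infty)$ are dense in $L^2(\R)$. One has $U\psi_g=\psi_{g'}$, where $g'(s)=e^{2\pi is^2}g(s)$.
\end{theorem}

\begin{lemma}\label{wave}
The strong limits $W_\pm:=\lim_{n\to\pm\infty}E^{-2n}U^n$ exist, and
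\begin{equation}\label{W}
JW_-=-i\kappa^{-2}\,e^{i\pi x_\delta^2}\,V\,W_+ .
\end{equation}
\end{lemma}

\begin{proof}
The function $f_s(p)$ decays exponentially as $p\to\pm\infty$. Its real singularities are simple poles at $p=\pm s$, with residues
$$
r_\pm(s)=\frac{1}{S'(-c)\,S(\pm2s-c)}.
$$
Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near the support of $g$. Then
$$
f_s(p+i0)g(s)=\frac{2s\,\chi(p)\,r_+(s)g(s)}{p^2-s^2+i0}-\frac{2s\,\chi(-p)\,r_-(s)g(s)}{p^2-s^2-i0}+k(s,p),
$$
where $k$ is smooth, has compact support in $s$, and decays exponentially in $p$. To get $E^{-2n}U^n\psi_g$ we multiply by $e^{2\pi in(s^2-p^2)}$ and integrate over $s$.

The contribution of $k$ tends to zero in $L^2$ by the Riemann--Lebesgue lemma. In the variables $u=p^2$, $v=s^2$ the other two kernels are Riesz projections. By Plancherel's theorem,
$$
\pm\int\frac{e^{2\pi in(v-u)}h(v)}{u-v\pm i0}\,dv
$$
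tends in $L^2(du)$ to $-2\pi i\,h(u)$ as $n\to\pm\infty$, and to zero as $n\to\mp\infty$. Therefore $W_\pm\psi_g$ is supported on $\pm p>0$, where it equals $-2\pi i\,r_\pm(|p|)g(|p|)$. By density the limits exist on all vectors.

It remains to compute the ratio of the residues. With $z=-2p$ we have
$$
\frac{r_-(p)}{r_+(p)}=\frac{S(-z-c)}{S(z-c)}=\frac{\kappa\,e^{i\pi(z^2+c^2)}}{\Phi(z+c)\Phi(z-c)},\qquad e^{i\pi c^2}=-i\kappa^{-3}.
$$
This gives (\ref{W}).
\end{proof}

\begin{proof}[Proof of (\ref{Kr})]
Define $A_n$ and $B_n$ by (\ref{AB}). Here $\alpha_n=e_1+(n-1)\delta$ and $\beta_n=e_2+(n-1)\delta$. Since $E^{-2}xE^2=x+x_\delta$, we have
$$
A_n=E^{1-2n}U^nE^{-1},\qquad B_n=JE\,U^nE^{-2n-1}J.
$$
By Lemma \ref{wave}, we have strong limits
\begin{equation}\label{lim}
A_n\longrightarrow A:=EW_+E^{-1},\qquad B_n^{-1}\longrightarrow-i\kappa^{-2}e^{i\pi x_\delta^2}\,VAJ.
\end{equation}

Put $G:=e^{i\pi x^2}$. The operator $E^2$ has the kernel $e^{i\pi/4}2^{-1/2}e^{-i\pi(x-x')^2/2}$. So $GE^2$ is conjugate by $G^{1/2}$ to $e^{i\pi/4}$ times a Fourier transform. Hence $(GE^2)^2=iJ$. Using the inversion relation (\ref{prop}) twice, we get
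$$
JT=\kappa^2\,\Phi(x)^{-1}\,GJE^2G\,\Phi(x)^{-1}E^{-2}=i\kappa^2\bigl(E^2\Phi(x)\bigr)^{-2}=i\kappa^2EU^{-2}E^{-1}.
$$
Moreover, $W_+U^{-2}=E^{-4}W_+$ and $E^{-4}=e^{-i\pi x_\delta^2}$. So $AJT=i\kappa^2e^{-i\pi x_\delta^2}A$, and (\ref{lim}) gives $B_n^{-1}T\to VA$. Therefore for every $\psi$
$$
\|B_nVA_m\psi-T\psi\|=\|VA_m\psi-B_n^{-1}T\psi\|\longrightarrow0,\qquad m,n\to\infty .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $\theta$ be a real linear form on $\Z^r$. A representation is $\theta$-stable if $\theta$ vanishes on it and is negative on its proper non-zero subrepresentations. The forms admitting a stable representation make up the \emph{walls}. Let $\delta$ be the minimal imaginary root of $Q$. We need the following known facts.

\begin{enumerate}
\item The chambers of the complement to the walls are the cones of the cluster fan. At a generic point of a facet of a chamber there is a single stable representation. It is rigid, and crossing the facet is a mutation whose $c$-vector is its dimension vector $\gamma$, up to sign \cite{Br}, \cite{As}.

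\item Assign to such a crossing the operator $\Phi(x_\gamma)$ if $\theta(\gamma)$ decreases, and its inverse otherwise. Write later crossings to the left. Then the product along a path with finitely many crossings depends only on its first and last chambers \cite{FG}, \cite{KN}.\footnote{In \cite{KN} this is stated in a representation which is a direct integral of the irreducible ones. By continuity in the central character it holds in every irreducible representation, and hence in ours.}

\item The dimension vector of a stable representation is a real root or $\delta$. The walls are locally finite away from $\theta(\delta)=0$. For generic $Z$, if $\delta$ is stable then $\mathcal M_\delta=\mathbb P^1$.

\item Suppose that $\ker\theta\cap\Z^r=\Z\delta$ and $\delta$ is $\theta$-stable. Identify vectors and linear forms by the Euler form. Then $\theta$ is a strictly positive combination of $\delta$ and the $r-2$ summands of a rigid regular representation $R$. The perpendicular category $R^\perp$ is equivalent to the category of representations of the Kronecker quiver, with imaginary root $\delta$ \cite{IPT}. Moreover, $\theta$ has a convex open neighbourhood $\mathcal N$, mapping onto the plane ${\rm Hom}(K_0(R^\perp),\R)$, in which the stable representations are exactly the stable objects of $R^\perp$ \cite{As}.
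\end{enumerate}

Consider the path $\theta_\varphi:=\Im(e^{-i\varphi}Z)$, $0\le\varphi\le\pi$. It goes from the positive to the negative orthant. It meets the wall of a $Z$-stable class $\gamma$ at $\varphi=\arg Z(\gamma)$. If it meets only finitely many walls, all of them real, the theorem follows from 1) and 2). Otherwise the crossings can accumulate only at $\arg Z(\delta)$, and $\delta$ is stable. Indeed, a point of accumulation lies on a wall, and by genericity only multiples of $\delta$ are semistable there. So 4) applies at this point.

Choose a small arc of the path around this point, lying in $\mathcal N$, with endpoints in chambers. Outside the arc there are finitely many crossings. Let $H$ and $H'$ be their products after and before the arc.

Let $T^K$, $A^K_m$, $B^K_n$ be the operators of the Kronecker quiver formed from the two simple objects of $R^\perp$. The skew form of $R^\perp$ is the restriction of ours, since both come from the Euler form. The walls in $\mathcal N$ are the preimages of the Kronecker walls in the plane. So for some $m_0,n_0$ the arc crosses the preprojective Kronecker walls with numbers $m>m_0$, the wall of $\delta$, and the preinjective walls with numbers $n>n_0$. By 3), $F_\delta(x_\delta)=V$. Hence (\ref{Kr}) gives the strong limit
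$$
P_N\longrightarrow H\,(B^K_{n_0})^{-1}\,T^K\,(A^K_{m_0})^{-1}H'.
$$

Now join the endpoints of the arc by a path in $\mathcal N$ whose projection goes the other way around the origin of the plane. It has finitely many crossings, and their product is $(B^K_{n_0})^{-1}T^K(A^K_{m_0})^{-1}$. Thus the limit is the product along a path with finitely many crossings from the positive to the negative orthant. By 2) it equals $T$. \qed

\section{Wild quivers}\label{wild}

Here we have no substitute for Theorem \ref{Kash}. Instead we move an exponential weight through the product $A_n$, gaining a fixed factor at each step.

\subsection{A weighted inequality}

\begin{lemma}\label{conc}
Let $0<\tau<b_0/2$ and $0\le u\le1$. Then
$$
k(\tau,u):=\sup_{x\in\R}|\Phi(x+i\tau)|\,e^{2\pi u\tau x}\le1,
$$
and the inequality is strict if $0<u<1$.
\end{lemma}

\begin{proof}
Put $h(x):=\log|\Phi(x+i\tau)|=\frac12\bigl(\log\Phi(x+i\tau)-\log\Phi(x-i\tau)\bigr)$. By (\ref{Phi}),
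$$
h''(x)=-\int_\R e^{-2ixs}\,\frac{\sinh(2\tau s)}{\sinh(bs)}\cdot\frac{s}{\sinh(s/b)}\,ds.
$$
Both fractions have positive Fourier transforms. So $h$ is strictly concave. We have $h(x)\to0$ as $x\to-\infty$, and $h(x)+2\pi\tau x\to0$ as $x\to+\infty$ by (\ref{prop}). Therefore $h(x)<\min(0,-2\pi\tau x)$. If $0<u<1$, the negative function $h(x)+2\pi u\tau x$ tends to $-\infty$ at both ends, so its supremum is negative.
\end{proof}

We also set $k(0,u):=1$.

\begin{lemma}\label{step}
Let $\tau:=\langle\alpha,\ell\rangle\in[0,b_0/2)$, $u\in[0,1]$ and $\ell':=\ell-u\tau\alpha$. If $\psi$ lies in the domain of $e^{2\pi x_{\ell'}}$, then $\Phi(x_\alpha)\psi$ lies in the domain of $e^{2\pi x_\ell}$, and
$$
\|e^{2\pi x_\ell}\,\Phi(x_\alpha)\psi\|\le k(\tau,u)\,\|e^{2\pi x_{\ell'}}\psi\|.
$$
\end{lemma}

\begin{proof}
For imaginary $z$ the Weyl relations give
$$
e^{2\pi zx_\ell}\,\Phi(x_\alpha)\psi=e^{i\pi u\tau^2z^2}\Bigl[\Phi(x_\alpha+iz\tau)\,e^{2\pi zu\tau x_\alpha}\Bigr]e^{2\pi zx_{\ell'}}\psi .
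$$
By Lemma \ref{conc}, the bracket is a bounded function of $x_\alpha$, locally uniformly in the strip $0\le\Re z\le1$. So the right side is continuous in the strip and holomorphic inside it. Pair both sides with a vector of compact spectrum for $x_\ell$, and continue to $z=1$. Such vectors form a core for $e^{2\pi x_\ell}$. Hence the identity holds at $z=1$, and the lemma follows.
\end{proof}

\subsection{Choosing the weights}

Put $w_k:=s_1\cdots s_k$, so that $\alpha_k=w_{k-1}e_k$. Write $(a\xi)_k:=\sum_ja_{kj}\xi_j$. For $i,j>1$ one checks that $\langle s_1e_i,s_1e_j\rangle=\langle e_i,e_j\rangle$ and $\langle s_1e_j,s_1e_1\rangle=a_{1j}$. So $s_1$ turns the skew form into the one for the order $2,\dots,r,1$. By induction,
$$
\langle\alpha_k,w_k\xi\rangle=\langle w_{k-1}e_k,w_{k-1}s_k\xi\rangle=(a\xi)_k .
$$
Apply Lemma \ref{step} to $\alpha=\alpha_k$ and $\ell=w_k\xi$. Then $\tau=(a\xi)_k$ and $\ell'=w_{k-1}\xi'$, where $\xi'$ differs from $\xi$ in one coordinate:
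\begin{equation}\label{move}
\xi'_k=(1-u)(a\xi)_k-\xi_k,\qquad0\le u\le1.
\end{equation}
We call (\ref{move}) a \emph{move} at the vertex $k$.

\begin{lemma}\label{steer}
Let $Q$ be wild. Start from $\xi=e_n$, and make moves at the vertices $n-1,n-2,\dots$ in cyclic order. The moves can be chosen so that all coordinates stay non-negative and, after finitely many steps, $\xi$ lies in the open cone
$$
\mathcal K:=\{\xi\ :\ 0<2\xi_k<(a\xi)_k\ \text{ for all }k\}.
$$
\end{lemma}

\begin{proof}
A zero coordinate can always be kept zero by taking $u=1$. The graph of $Q$ properly contains an affine Dynkin graph $\Gamma$, not necessarily as a full subgraph. We proceed in three stages.

1) Take a shortest path from the vertex $n$ to $\Gamma$. Give each subsequent vertex of the path the value $1$, at its first turn after its predecessor has received the value $1$. Return each vertex of the path outside $\Gamma$ to $0$ at its next turn. Both moves need only $(a\xi)_k\ge1$. This is provided by the predecessor for the first move, and by the successor for the second.

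2) Once the endpoint $i\in\Gamma$ has received the value $1$, use the simple reflections of $\Gamma$ at the vertices of $\Gamma$. They are moves, since the coordinates are non-negative and $\Gamma$ is a subgraph. The powers of a Coxeter element of $\Gamma$ are reduced words \cite{Sp}. So we obtain from $e_i$ positive real roots of $\Gamma$, and those obtained after complete rounds are distinct. Real roots lie at bounded distance from the line spanned by the imaginary root $\delta$ of $\Gamma$. So the direction of $\xi$ tends to that of $\delta$.

3) Suppose first that $\xi=\delta$, extended by zero. Then $(a\xi)_k\ge2\xi_k$ for all $k$. The inequality is strict somewhere, since $Q$ is connected and differs from $\Gamma$. At the turn of a vertex where it is strict, increase $\xi_k$ slightly, keeping it strict. This is a move, and it makes the inequality strict at all neighbours. At the other vertices leave $\xi_k$ unchanged, which is the move with $u=0$. After finitely many rounds we reach $\mathcal K$.

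Now use the same values of $u$ for a vector supported on $\Gamma$ whose direction is close to that of $\delta$. Coordinates which were zero at some step are again zero, and those which were positive are again positive. We still end in $\mathcal K$, since it is open.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\paragraph{Convergence.} A vector $\xi\in\mathcal K$ is fixed by the moves with
$$
u=1-2\xi_k/(a\xi)_k\in(0,1).
$$
The construction of Lemma \ref{steer} depends only on $n$ modulo $r$. So it takes at most $n_0$ steps, with $n_0$ independent of $n$, and involves finitely many vectors. Multiply all of them by an $\varepsilon\in(0,b_0)$ so small that every $\tau$ is less than $b_0/2$.

Apply Lemma \ref{step} repeatedly, starting from $\ell=\varepsilon\alpha_n=w_{n-1}(\varepsilon e_n)$. The first $n_0$ steps contribute factors at most $1$. By Lemma \ref{conc}, each later step contributes at most a fixed $\eta<1$. So for $\psi\in\mathcal D$ and $n>m+n_0$,
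\begin{equation}\label{est}
\|e^{2\pi\varepsilon x_{\alpha_n}}\,\Phi(x_{\alpha_{n-1}})\cdots\Phi(x_{\alpha_{m+1}})\psi\|\le\eta^{\,n-m-n_0-1}\,\|e^{2\pi x_{w_m\xi}}\psi\|,
\end{equation}
where $\xi$ is one of $r$ fixed vectors in $\mathcal K$.

On the real line, $|\Phi(x)-1|\le Ce^{2\pi\varepsilon x}$. So (\ref{est}) with $m=0$ shows that $\|A_n\psi-A_{n-1}\psi\|$ decays exponentially. Hence $A_n$ converges strongly, and the limit $A$ is an isometry.

\paragraph{The range.} Put $v_n:=\alpha_n/|\alpha_n|$. Let $g$ be a bounded continuous function vanishing on $(-\infty,0]$. By (\ref{est}), $g(x_{v_n})A_{n-1}\psi\to0$. Since $g(x_{v_n})\to g(x_{v_+})$ strongly, we get $g(x_{v_+})A=0$.

The kernel of the skew form is the $(-1)$-eigenspace of the Coxeter transformation, so it does not contain $v_+$. Therefore $x_{v_+}$ has purely continuous spectrum $\R$. Thus the range of $A$ lies in $\{x_{v_+}<0\}$.

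Conversely, let $\chi$ be a smooth vector with spectrum in $\{x_{v_+}\le-2d\}$, where $d>0$. Such vectors are dense in $\{x_{v_+}<0\}$. Choose a smooth $g$ equal to $0$ on $(-\infty,-2d]$ and to $1$ on $[-d,\infty)$. The Weyl relations give
$$
\|(e^{isx_{v_n}}-e^{isx_{v_+}})\chi\|\le C\,|s|(1+|s|)\,\|v_n-v_+\|.
$$
The Fourier transform of $g'$ decays rapidly, and $g(x_{v_+})\chi=0$. So Fourier inversion gives $\|g(x_{v_n})\chi\|\le C\|v_n-v_+\|$. Therefore
$$
\|A_n^{-1}\chi-A_{n-1}^{-1}\chi\|=\|(\Phi(x_{\alpha_n})-1)\chi\|\le C\|v_n-v_+\|+Ce^{-2\pi\varepsilon d|\alpha_n|}.
$$
This is summable. So $A_n^{-1}\chi$ has a limit $\psi$, and $A\psi=\chi$.

The statements about $B_n^{-1}$ follow by passing to the complex conjugate representation. This changes the sign of the skew form, which amounts to reversing the order of the vertices, and it replaces $\Phi$ by $\Phi^{-1}$. \qed

\begin{proof}[Proof of Corollary \ref{D}]
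The stable dimension vectors are the $\alpha_n$, the $\beta_n$, and the imaginary roots between them. So $P_N=B_mP_N^{\rm im}A_m$, where $m\to\infty$ with $N$. Write $A=A'A_m$ and $\widetilde B=B'B_m^{-1}$. Then
$$
M=B'\,\bigl(B_m^{-1}TA_m^{-1}\bigr)\,A'^*.
$$
For $\xi\in\mathcal K$ the difference $w_k\xi-w_{k-1}\xi$ is the positive multiple $((a\xi)_k-2\xi_k)\alpha_k$ of $\alpha_k$. So $|w_m\xi|\to\infty$. Estimate the first $n_0$ factors of $A'(t)$ directly, and the others by (\ref{est}). For large $m$ and $\chi\in\mathcal D$ we get
$$
\|(A'(t)-1)\chi\|=O(e^{-\Lambda t}).
$$
The same bound holds for $B'$. It holds for $A'^*$ too, since $A'^*-1=A'^*(1-A')$.

As in the proof of Theorem \ref{A}, each finite product sends a vector of $\mathcal D$ to a finite bounded combination of vectors of $\mathcal D$, up to $O(e^{-\Lambda t})$. So we may replace $A'^*$ and $B'$ by $1$, and $T$ by $P_N$ using Theorem \ref{A} ii). What remains is $P_N^{\rm im}$.
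\end{proof}

\section{Concluding remarks}

Theorem \ref{B} settles (\ref{goal}) in the strong operator topology for all affine quivers. For wild quivers we have proved (\ref{goal}) for symbols on a tube domain, and for operators to all orders in $t$. We have not proved that the operators $P_N$ converge at a fixed $t$, and we do not know whether they do.

The method of Section \ref{wild} rests on the concavity of $\log|\Phi(x+i\tau)|$. The factors $F_\gamma$ attached to imaginary roots involve shifts of $\Phi$ outside the strip where (\ref{Phi}) converges, with exponents of both signs. We have no such inequality for them. In rank two, Corollary \ref{D} singles out the operator $M$ as the candidate for their product.

\begin{thebibliography}{GHKK}
\bibitem[AP]{AP} S. Alexandrov, B. Pioline, \emph{Theta series, wall-crossing and quantum dilogarithm identities}, arXiv:1511.02892.
\bibitem[As]{As} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).
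\bibitem[Br]{Br} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).
\bibitem[CCV]{CCV} S. Cecotti, C. C\'ordova, C. Vafa, \emph{Braids, walls, and mirrors}, arXiv:1110.2115.
\bibitem[DGS]{DGS} T. Dimofte, S. Gukov, Y. Soibelman, \emph{Quantum wall crossing in $\mathcal N=2$ gauge theories}, arXiv:0912.1346.
\bibitem[F]{F} L. Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. 34 (1995).
\bibitem[FKV]{FKV} L. Faddeev, R. Kashaev, A. Volkov, \emph{Strongly coupled quantum discrete Liouville theory I}, Comm. Math. Phys. 219 (2001).
\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009).
\bibitem[G]{G} A. Goncharov, \emph{Quantum polylogarithms}, arXiv preprint, January 2026.
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
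\bibitem[IPT]{IPT} C. Ingalls, C. Paquette, H. Thomas, \emph{Semi-stable subcategories for Euclidean quivers}, Proc. London Math. Soc. 110 (2015).
\bibitem[K]{K} R. Kashaev, \emph{On the spectrum of Dehn twists in quantum Teichm\"uller theory}, arXiv:math/0008148; \emph{The quantum dilogarithm and Dehn twists in quantum Teichm\"uller theory}, in: Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, 2001.
\bibitem[KN]{KN} R. Kashaev, T. Nakanishi, \emph{Classical and quantum dilogarithm identities}, SIGMA 7 (2011), 102.
\bibitem[KS1]{KS1} M. Kontsevich, Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[KS2]{KS2} M. Kontsevich, Y. Soibelman, \emph{Analyticity and resurgence in wall-crossing formulas}, Lett. Math. Phys. 112 (2022).
\bibitem[MR]{MR} S. Meinhardt, M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
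\bibitem[PT]{PT} J. A. de la Pe\~na, M. Takane, \emph{Spectral properties of Coxeter transformations and applications}, Arch. Math. 55 (1990).
\bibitem[Re]{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem[Ri]{Ri} C. M. Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. 300 (1994).
\bibitem[Sp]{Sp} D. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[TF]{TF} L. Takhtajan, L. Faddeev, \emph{The spectral theory of a functional-difference operator in conformal field theory}, Izv. Math. 79 (2015).
\end{thebibliography}

\end{document}
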